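\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\vd}{\,\md}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
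\newcommand{\Dom}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pg}{\textup{(P$_\gamma$)}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\re}{Re}

\title[Exact conditions for stochastic Schauder estimates]{Exact conditions for Schauder estimates for stochastic parabolic equations and systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the Schauder theory of stochastic parabolic systems in the whole space, for every order and every moment $1\le\ga<\infty$. For second-order equations we also find the growth of the Schauder constant in $\ga$ and the optimal pathwise modulus of continuity of the second derivatives.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
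\begin{equation}\label{sys}
\md u=(Lu+f)\vd t+(\Lambda^k u+g^k)\vd w^k_t\quad\text{in }\Q_T=\R^n\times[0,T],\qquad u(\cdot,0)=0,
\end{equation}
for a random field $u$ with values in $\C^N$, where
\[
L=\sum_{|\be|\le 2m}A_\be(x,t,\omega)D^\be,\qquad \Lambda^k=\sum_{|\be|\le m}B^k_\be(x,t,\omega)D^\be .
\]
Here $0<T<\infty$, the $w^k$ are countably many independent Wiener processes relative to a complete right-continuous filtration $(\mathcal F_t)$, and repeated indices are summed. The basic example, which contains the Zakai equation of nonlinear filtering, is the real scalar equation
\begin{equation}\label{scalar}
\md u=(a^{il}D_{il}u+b^iD_iu+cu+f)\vd t+(\si^{ik}D_iu+\nu^ku+g^k)\vd w^k_t,\qquad u(\cdot,0)=0,
\end{equation}
under the parabolic condition
\begin{equation}\label{parab}
2a-\si\si^*\ge\lambda I_n,\qquad\lambda>0.
\end{equation}
We fix $\al\in(0,1)$, write $|\cdot|_s$ for the classical $C^s(\R^n)$-norm, and always assume:
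\smallskip

({\bf H}) The $N\times N$ matrices $A_\be$ and $B^k_\be$ are predictable, and $|A_\be|_\al\le K$, $|B_\be|_{m+\al}\le K$ for all $(t,\omega)$, where $B_\be=(B_\be^k)_k$ is regarded as $\ell^2$-valued.
\smallskip

Krylov \cite{Kry} asked for a $C^{2+\al}$-theory of \eqref{scalar}. Du and Liu \cite{DL} supplied one in H\"older spaces of functions with values in $L^\ga=L^\ga(\Omega)$, $\ga\ge2$. We denote the norm of $L^\ga$ by $\|\cdot\|_\ga$.

\begin{definition}
The space $C^s_x(L^\ga)$ consists of the predictable fields on $\Q_T$ for which
$\tn{h}_s=\tn{h}_s^{L^\ga}:=\sup_t|h(\cdot,t)|_{C^s(\R^n;L^\ga)}$
is finite, derivatives being taken in the strong sense. Its subspace $C^{2m+\al,\al/2m}_{x,t}(L^\ga)$ is defined by the norm
\[
\tn{u}_{(2m+\al,\al/2m)}=\tn{u}_{2m+\al}+\sup_{x,\ t\ne s}\frac{\|D^{2m}u(x,t)-D^{2m}u(x,s)\|_\ga}{|t-s|^{\al/2m}} .
\]
A \emph{solution} (quasi-classical, in the terminology of \cite{DL}) is a field $u\in C_x^{2m+\al}(L^\ga)$ that satisfies the integrated form of \eqref{sys} almost surely for each $(x,t)$.
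\end{definition}

The theorem of Du and Liu states that, if \eqref{parab} holds and $\ga\ge2$, then for $f\in C_x^\al(L^\ga)$ and $g\in C_x^{1+\al}(L^\ga)$ equation \eqref{scalar} has a unique solution in $C_{x,t}^{2+\al,\al/2}(L^\ga)$. The extensions to systems \cite{DLZ} and to higher order \cite{WD} require $\ga\ge2$ and sufficient conditions of coercivity type. We determine exactly which systems admit such a theory, we extend it to $\ga\ge1$, and for \eqref{scalar} we find what it gives for sample paths.

To state the condition, introduce the principal symbols
\[
A(x,t,\xi)=\sum_{|\be|=2m}A_\be(x,t)(\mi\xi)^\be,\qquad B^k(x,t,\xi)=\sum_{|\be|=m}B^k_\be(x,t)(\mi\xi)^\be,
\]
and, for fixed $x,\xi\in\R^n$, the \emph{model equation} in $\C^N$
\begin{equation}\label{model}
\md Z_t=A(x,t,\xi)Z_t\vd t+B^k(x,t,\xi)Z_t\vd w^k_t .
\end{equation}

\begin{definition}
Condition \Pg{} holds if there are $M,\kappa>0$ such that
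\[
\|Z_t\|_\ga\le M\me^{-\kappa|\xi|^{2m}(t-s)}\|Z_s\|_\ga
\]
for all $x,\xi\in\R^n$, all $0\le s\le t\le T$, and all solutions of \eqref{model} on $[s,T]$ with $\mathcal F_s$-measurable $Z_s\in L^\ga$.
\end{definition}

For constant coefficients and $B=0$ this is Petrovskii's condition. For equation \eqref{scalar} it amounts to \eqref{parab}, whatever the value of $\ga$ (see \S\ref{compare}).

When $\ga<2$, a stochastic integral is not controlled by the moments of order $\ga$ of its integrand at fixed times. We therefore take the time norms inside the expectation, over intervals that match the frequency. Fix a Littlewood--Paley decomposition $(\vf_j)_{j\ge0}$ as in \S\ref{notation}. For a process $h$ and an interval $I\subset[0,T]$ put $\|h\|_{q,I}=\|h\|_{L^\ga(\Omega;L^q(I))}$, and call $I$ a \emph{$j$-interval} if $|I|\le2^{-2mj}$.

\begin{definition}
For $q\in\{1,2,\infty\}$, the space $\X_q$ consists of the predictable fields $h\in C_b(\R^n;L^\ga(\Omega;L^q(0,T)))$, with continuous paths if $q=\infty$, such that
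\[
\|h\|_{\X_q}:=\sup_{j\ge0}\,2^{j(2m+\al)}\sup\big\{\|\vf_j*h(x)\|_{q,I}:\ x\in\R^n,\ I\text{ a $j$-interval}\big\}<\infty .
\]
Elements of $\X_2$ are $\ell^2$-valued.
\end{definition}

Compared with \cite{DL}, the data spaces are larger and the solution norm is stronger in $x$:
\begin{equation}\label{embed}
C^\al_x(L^\ga)\subset\X_1,\qquad C^{m+\al}_x(L^{\ga\vee2})\subset\X_2,\qquad\X_\infty\subset C^{2m+\al}_x(L^\ga).
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Assume \textup{(H)} and let $1\le\ga<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \Pg{} holds.
\item[(ii)] For all $f\in\X_1$ and $g\in\X_2$, problem \eqref{sys} has a unique solution in $\X_\infty$.
\end{enumerate}
If $\ga\ge2$, they are also equivalent to
\begin{enumerate}
\item[(iii)] For all $f\in C_x^\al(L^\ga)$ and $g\in C_x^{m+\al}(L^\ga)$, problem \eqref{sys} has a unique solution in $C_{x,t}^{2m+\al,\al/2m}(L^\ga)$.
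\end{enumerate}
\end{theorem}

The theory is sharp in Krylov's sense: the solutions in (ii) are exactly the It\^o fields in $\X_\infty$ that start from zero and have drift in $\X_1$ and diffusion in $\X_2$. In the norms of \cite{DL} it reads as follows.

\begin{corollary}\label{cor}
Under \textup{(H)} and \Pg{} with $1\le\ga<\infty$, the solution satisfies
\[
\tn{u}^{L^\ga}_{(2m+\al,\al/2m)}\le C\me^{CT}\big(\tn{f}^{L^\ga}_\al+\tn{g}^{L^{\ga\vee2}}_{m+\al}\big).
\]
Even for the heat equation, this fails for $\ga<1$, and $\ga\vee2$ cannot be replaced by an exponent less than $2$.
\end{corollary}

Parabolic conditions are usually pointwise restrictions on the coefficients. The next theorem identifies the weakest restriction of this kind. Let $\cK$ be a nonempty compact set of values $\mathsf c=((A_\be)_{|\be|=2m},(B_\be)_{|\be|=m})$, with symbols $A_{\mathsf c}(\xi)$ and $B^k_{\mathsf c}(\xi)$. For a function $V$ on $\C^N=\R^{2N}$ put
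\[
\cL_{\mathsf c,\xi}V(z)=V'(z)[A_{\mathsf c}(\xi)z]+\tfrac12V''(z)[B^k_{\mathsf c}(\xi)z,B^k_{\mathsf c}(\xi)z].
\]

\begin{theorem}\label{lyap}
For $1\le\ga<\infty$ the following are equivalent.
\begin{enumerate}
\item[(a)] The statements of Theorem~\ref{main} hold for every system satisfying \textup{(H)} whose leading coefficients take values in $\cK$.
\item[(b)] For each unit vector $\xi$ there is a norm on $\C^N$ whose $\ga$-th power $V$ is $C^2$ off the origin and satisfies $\cL_{\mathsf c,\xi}V(z)<0$ for all $\mathsf c\in\cK$ and $z\ne0$.
\end{enumerate}
\end{theorem}

The conditions of \cite{DL,DLZ,WD} all imply the inequality in (b) for the Euclidean norm. Example~\ref{nil} satisfies \Pg{} for every $\ga$, while the condition of \cite{DLZ} fails for it in every basis of $\R^N$.

For equation \eqref{scalar} we go further. In \cite{DL} the dependence of the constant on $\ga$ is not specified, and the sample paths are shown to be $C_x^{2+\delta}$ for $\delta<\al-n/\ga$.

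\begin{theorem}\label{growth}
Assume \textup{(H)} and \eqref{parab}. There is $C=C(n,\lambda,K,\al)$ such that, for all $2\le\ga<\infty$ and $T>0$, the solution of \eqref{scalar} satisfies
\[
\tn{u}_{2+\al}\le C\me^{C\ga T}\big(\tn{f}_\al+\sqrt\ga\,\tn{g}_{1+\al}\big).
\]
Neither the factor $\sqrt\ga$ nor the linear growth in $\ga$ of the exponent can be improved.
\end{theorem}

For the pathwise result, let $\varpi_\theta(r)=r^\al\log^\theta(\me+1/r)$. For $X=(x,t)$ and $Y=(y,s)$ put
\begin{gather*}
d(X,Y)=|x-y|+\big[|t-s|\log(\me+1/|t-s|)\big]^{1/2},\\
|h|_{1+\al,\theta}=|h|_1+\sup_{x\ne y}\frac{|Dh(x)-Dh(y)|}{\varpi_{-\theta}(|x-y|)} .
\end{gather*}

\begin{theorem}\label{path}
Assume \textup{(H)} and \eqref{parab}. Let $0\le\theta\le1/2$ and $|\si|_{1+\al,\theta},|\nu|_{1+\al,\theta}\le K$; for $\theta=0$ this is part of \textup{(H)}. Let $f,g$ be predictable with
\[
\cN:=\sup\nolimits_t\big(|f(\cdot,t)|_\al+|g(\cdot,t)|_{1+\al,\theta}\big)<\infty\quad\text{a.s.}
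\]
Then \eqref{scalar} has a solution $u$ in the classical sense, with $u,Du,D^2u$ jointly continuous, which is the solution of Theorem~\ref{main} if $\E\cN<\infty$. For each ball $\Dom$ of radius one,
\[
\Theta:=\sup_{\Dom\times[0,T]}\big(|u|+|Du|+|D^2u|\big)+\sup_{\substack{X,Y\in\Dom\times[0,T]\\X\ne Y}}\frac{|D^2u(X)-D^2u(Y)|}{\varpi_{1/2-\theta}(d(X,Y))}
\]
is finite a.s., and for every $0<\ga<\infty$,
\[
\E\,\Theta^\ga\le C(n,\lambda,K,\al,\ga,T)\,\E\,\cN^\ga .
\]
For each $\theta$ the modulus is optimal both in space and in time.
\end{theorem}

Thus under the hypotheses of \cite{DL} on the coefficients, the paths lose exactly a factor $\sqrt{\log(1/r)}$ in space. If $Dg$, $D\si$ and $D\nu$ gain this factor, the paths are in $C_x^{2+\al}$ with no loss, and no smaller power of the logarithm suffices. We do not obtain an analogue of Theorem~\ref{main} for $\ga<1$; in that range only Theorem~\ref{path} applies.

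The $L^\ga$-valued H\"older spaces were used earlier by Rozovskii \cite{Roz} and Mikulevicius \cite{Mik}, for equations without gradient noise. Du \cite{Du} has recently treated the Dirichlet problem, which we do not consider. That parabolicity may depend on $\ga$ was shown by Brze\'zniak and Veraar \cite{BV} and by Kim and Lee \cite{KL}. The closest precedent for \Pg{} is due to Lototsky and Zhong \cite{LZ}, who proposed a stochastic Petrovskii condition for systems with constant nonrandom coefficients, in a mean-square Sobolev setting. The exchange of a factor $\sqrt{\log}$ between hypothesis and conclusion in Theorem~\ref{path} follows Cox and van Winden \cite{CW}, who established it for stochastic integrals depending on a parameter.

The sufficiency of \Pg{} rests on the following Schauder estimate.

\begin{theorem}\label{schauder}
Assume \textup{(H)} and \Pg{} with $1\le\ga<\infty$. There is a constant $C$, depending only on $n,m,N,\al,\ga,K,M$ and $\kappa$, such that every solution $u\in\X_\infty$ of \eqref{sys} satisfies
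\[
\|u\|_{\X_\infty}\le C\me^{CT}\big(\|f\|_{\X_1}+\|g\|_{\X_2}\big).
\]
\end{theorem}

The proofs in \cite{DL,DLZ,WD} start from energy inequalities, which \Pg{} does not provide. We instead test the solution against wave packets, a classical device of microlocal analysis, and so reduce \eqref{sys} to small perturbations of \eqref{model}. For the converse we use wave packets as approximate solutions, together with Perron's argument that bounded response implies exponential stability. Theorem~\ref{lyap} is a converse Lyapunov theorem in the spirit of \cite{Kha}. Theorem~\ref{growth} uses a vector-valued variant of Danchin's nonlinear Bernstein inequality \cite{Dan} whose constant is independent of $\ga$. Small moments are reached by Lenglart's truncation argument.

Section~\ref{sec2} fixes notation and derives solvability from Theorem~\ref{schauder}. Section~\ref{sec3} contains the auxiliary estimates, and Section~\ref{sec4} proves Theorem~\ref{schauder}. Section~\ref{sec5} treats the necessity of \Pg{} and its pointwise form. Section~\ref{sec6} proves the estimates of Theorems~\ref{growth} and~\ref{path}. The optimality assertions are verified in the Appendix.

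\section{Preliminaries}\label{sec2}

\subsection{Notation}\label{notation}
For a function $\psi$ on $\R^n$ and $j\ge1$ write $\psi_j=2^{jn}\psi(2^j\cdot)$. Fix real radial Schwartz functions $\vf_0$ and $\vf$, with Fourier transforms supported in $\{|\xi|\le2\}$ and $\{1/2\le|\xi|\le2\}$ respectively, such that $\sum_{j\ge0}\hat\vf_j=1$. For a Banach space $E$, a bounded continuous $h:\R^n\to E$ and a noninteger $s>0$,
\begin{equation}\label{LP}
\begin{gathered}
|h|_{C^s(\R^n;E)}\asymp\sup_{j,x}2^{js}\|\vf_j*h(x)\|_E,\\
\sup_x\|D^\be\vf_j*h(x)\|_E\le C2^{j|\be|}\sup_x\|\vf_j*h(x)\|_E .
\end{gathered}
\end{equation}
The usual proofs \cite[Chapter~2]{BCD} give constants independent of $E$. The inclusions \eqref{embed} follow from \eqref{LP} and Minkowski's inequality. We use the Burkholder--Davis--Gundy inequality in the form
\begin{equation}\label{BDG}
\Big\|\int_s^\cdot G^k\vd w^k\Big\|_{\infty,I}\le C\sqrt\ga\,\|G\|_{2,I},\qquad I=[s,s'],\quad\ga\ge1,
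\end{equation}
with $C$ independent of $\ga$ \cite{Dav,RY}. In particular, It\^o integrals commute with convolution in $x$.

Splitting $I$ into $j$-intervals and summing over $j$ gives
\begin{equation}\label{low}
\sup_x\|h(x)\|_{q,I}\le C(1+|I|)\|h\|_{\X_q}.
\end{equation}
Hence the $\X_q$ are Banach spaces. Splitting $I$ into equal parts also shows that, if $\|h\|_{\infty,J}\le S$ for all intervals $J$ of length at most $1/\rho$, then
\begin{equation}\label{split}
\|h\|_{2,I}\le|I|^{1/2}(1+\rho|I|)^{1/2}S .
\end{equation}
For $u\in\X_\infty$ we set
\[
U_k=2^{k(2m+\al)}\sup_{x,\ |I|\le2^{-2mk}}\|\vf_k*u(x)\|_{\infty,I},\qquad U=\sup_kU_k,\qquad U^-=\sup_k2^{-k\al/2}U_k .
\]
By \eqref{LP} and \eqref{split}, $\tn{u}_{2m}\le CU^-$ and
\begin{equation}\label{block}
\|D^\be\vf_k*u(x)\|_{2,I}\le C|I|^{1/2}(1+2^{2mk}|I|)^{1/2}\,2^{k(|\be|-2m-\al/2)}U^- .
\end{equation}
The right-hand side is summable in $k$ when $|\be|\le m$. Therefore
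\begin{equation}\label{Lu}
\|Lu(x)\|_{1,I}\le C|I|U^-,\qquad\|\Lambda u(x)\|_{2,I}\le C|I|^{1/2}U^-\qquad\text{for }|I|\le1 .
\end{equation}

\subsection{The solvability}\label{solv}
Here we use Theorem~\ref{schauder} and the results of Section~\ref{sec3}, whose proofs do not depend on this subsection.

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(i)$\Rightarrow$(ii)}]
Let $\mathcal H$ be the Banach space of fields $u\in\X_\infty$ of the form $u=\int_0^tF\vd s+\int_0^tG^k\vd w^k$ with $(F,G)\in\X_1\times\X_2$, normed by the sum of the three norms. The map
\[
\mathcal H\to\X_1\times\X_2,\qquad u\mapsto(F-Lu,\,G-\Lambda u),
\]
is bounded by Corollary~\ref{bdd} and bounded below by Theorem~\ref{schauder}. We show that it is onto.

For $\mu>0$ consider the two segments of operator pairs
\[
\big(L-\tau\mu(-\Delta)^m,\ \Lambda\big),\qquad\big(\tau L-\mu(-\Delta)^m,\ \tau\Lambda\big),\qquad0\le\tau\le1 .
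\]
Subtracting $\mu(-\Delta)^m$ from the drift multiplies the solutions of \eqref{model} by $\me^{-\mu|\xi|^{2m}(t-s)}$. So \Pg{} holds uniformly on the first segment. By \eqref{crude} it also holds uniformly on the second if $\mu$ is large. By the method of continuity \cite[Theorem~5.2]{GT}, it remains to solve
\[
\md u=(-\mu(-\Delta)^mu+f)\vd t+g^k\vd w^k_t,\qquad u(\cdot,0)=0 .
\]
The operator $(-\Delta)^m$ is bounded on the functions in $C_b(\R^n;L^\ga(\Omega;C[0,T]))$ with spectrum in $\operatorname{supp}\hat\vf_j$. Picard iteration therefore gives a solution $v_j$ of this kind for the data $\vf_j*f$, $\vf_j*g$. By Theorem~\ref{schauder} the $v_j$ are bounded in $\X_\infty$. Each $\vf_k*{}$ annihilates all but three of them, so $u=\sum_jv_j$ belongs to $\X_\infty$ and solves the equation.
\end{proof}

\begin{remark}\label{local}
Let $\tau$ be a stopping time. The same proof works in the closed subspaces of fields that vanish on $[0,\tau]$. Hence, if two sets of data agree for a.e.\ $t<\tau$, then the solutions agree on $[0,\tau]$.
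\end{remark}

\begin{proof}[Proof of the estimate in Corollary~\ref{cor}, and of \textup{(i)$\Rightarrow$(iii)}]
Let $\cD$ be the right-hand side of the estimate. By \eqref{embed} and Theorem~\ref{schauder}, $\tn{u}_{2m+\al}\le CU\le C\cD$. If $|t-s|\le2^{-2mj}$, then the equation, \eqref{BDG} and Corollary~\ref{bdd} give
\[
\|\vf_j*u(x,t)-\vf_j*u(x,s)\|_\ga\le C|t-s|^{1/2}2^{-j(m+\al)}\cD .
\]
Consequently, for all $s,t$ and $|\be|\le2m$,
\begin{equation}\label{time}
\begin{aligned}
\|D^\be u(x,t)-D^\be u(x,s)\|_\ga&\le C\cD\sum_j2^{-j\al}\min\{1,2^{mj}|t-s|^{1/2}\}\\
&\le C\cD|t-s|^{\al/2m}.
\end{aligned}
\end{equation}
This proves the estimate and the existence in (iii). If $\ga\ge2$, any solution in (iii) has drift in $C^\al_x(L^\ga)\subset\X_1$ and diffusion in $C_x^{m+\al}(L^\ga)\subset\X_2$. By \eqref{LP} and \eqref{BDG} its continuous version lies in $\X_\infty$, so it is unique.
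\end{proof}

\section{Auxiliary estimates for the model equation}\label{sec3}

\begin{lemma}\label{sde}
Let $X$ solve
\[
\md X=(A(x,t,\xi)X+F)\vd t+(B^k(x,t,\xi)X+G^k)\vd w^k_t .
\]
For every interval $I=[s,s']$,
\begin{equation}\label{crude}
\|X\|_{\infty,I}\le C\me^{C|\xi|^{2m}|I|}\big(\|X_s\|_\ga+\|F\|_{1,I}+\|G\|_{2,I}\big).
\end{equation}
If \Pg{} holds, $2^{j-1}\le|\xi|\le2^{j+1}$ and $X_0=0$, then
\begin{equation}\label{stable}
\sup_I\|X\|_{\infty,I}\le C\sup_I\big(\|F\|_{1,I}+\|G\|_{2,I}\big),
\end{equation}
where both suprema are over $j$-intervals.
\end{lemma}

\begin{proof}
If $|\xi|^{2m}|I|\le\delta\le1$, then \eqref{BDG} gives
\[
\|X\|_{\infty,I}\le\|X_s\|_\ga+C\sqrt\delta\,\|X\|_{\infty,I}+C\big(\|F\|_{1,I}+\|G\|_{2,I}\big).
\]
For small $\delta$ the second term on the right is absorbed, after stopping $X$ to make it finite. Iteration gives \eqref{crude}.

Let $S$ be the supremum on the right of \eqref{stable}. Choose $l\ge1$ with $M\me^{-\kappa4^{-m}l}\le1/2$, and put $h=l2^{-2mj}$. On $[s,s+h]$, write $X$ as the sum of the solution of \eqref{model} that starts from $X_s$ and a process that starts from zero. Applying \Pg{} to the first and \eqref{crude} to the second, we get
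\[
\|X_{s+h}\|_\ga\le\tfrac12\|X_s\|_\ga+CS .
\]
Hence $\|X_t\|_\ga\le CS$ at all multiples of $h$. Another use of \eqref{crude} gives \eqref{stable}.
\end{proof}

Let $L^x$ and $\Lambda^x$ be the principal parts of $L$ and $\Lambda$ with coefficients frozen at the point $x$. The next lemma bounds the error made by freezing. It does not use \Pg.

\begin{lemma}\label{comm}
Suppose that $|\psi(y)|\le K'(1+|y|)^{-n-2m-1}$ and that $\hat\psi$ vanishes near the origin. For $u\in\X_\infty$, $j\ge1$ and every $j$-interval $I$,
\begin{align*}
\|\psi_j*(L-L^x)u\,(x)\|_{1,I}&\le CK'|I|\,2^{-j\al}U^-,\\
\|\psi_j*(\Lambda-\Lambda^x)u\,(x)\|_{2,I}&\le CK'|I|^{1/2}2^{-j(m+\al)}U^- .
\end{align*}
\end{lemma}

\begin{proof}
Convolution with $\psi_j$ annihilates polynomials of degree less than $2m$, and
\[
\int|\psi_j(y)||y|^s\vd y\le CK'2^{-js}\qquad(0\le s\le2m).
\]
For fixed $t$, the values of $(L-L^x)u$ at $y$ and at $x$ differ in $L^\ga$ by at most $C|y-x|^\al\tn{u}_{2m}$. This gives the first bound.

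For the second, let $E=L^\ga(\Omega;L^2(I))$ and $S=|I|^{1/2}U^-$. Write $u=u'+u''$, where $u'=\sum_{k\le j}\vf_k*u$. By \eqref{block},
\[
\|D^\be u'\|_E\le CS\quad(|\be|\le2m),\qquad\|D^\be u''\|_E\le C2^{j(|\be|-2m)}S\quad(|\be|\le m).
\]
Therefore
\[
\|(\Lambda-\Lambda^x)u''(y)\|_E\le C\big(|y-x|2^{-jm}+2^{-j(m+1)}\big)S,
\]
and $u''$ contributes at most $CK'2^{-j(m+1)}S$.

Now consider $u'$. If $|\be|<m$, then $B_\be D^\be u'$ has norm at most $CS$ in $C^{m+\al}(\R^n;E)$, so it contributes at most $CK'2^{-j(m+\al)}S$. If $|\be|=m$, let $b=B_\be-B_\be(x)$. Let $Q$ and $P$ be the Taylor polynomials at $x$ of $b$ and $D^\be u'$, of degrees $m$ and $m-1$ respectively. Then
\[
b\,D^\be u'-QP=(b-Q)P+b\,(D^\be u'-P).
\]
Since $|b(y)|\le C|y-x|^\al$, the $E$-norm of this expression at $y$ is at most
\[
CS|y-x|^{m+\al}(1+|y-x|)^{m-1}.
\]
The polynomial $QP$ is annihilated, so this term also contributes at most $CK'2^{-j(m+\al)}S$.
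\end{proof}

\begin{corollary}\label{bdd}
For $u\in\X_\infty$, $j\ge0$ and every $j$-interval $I$,
\[
\|\vf_j*Lu(x)\|_{1,I}\le C|I|2^{-j\al}U,\qquad\|\vf_j*\Lambda u(x)\|_{2,I}\le C|I|^{1/2}2^{-j(m+\al)}U .
\]
In particular, $L:\X_\infty\to\X_1$ and $\Lambda:\X_\infty\to\X_2$ are bounded.
\end{corollary}

\begin{proof}
For $j=0$ use \eqref{Lu}. For $j\ge1$ use Lemma~\ref{comm} with $\psi=\vf$, and bound $L^x(\vf_j*u)$ and $\Lambda^x(\vf_j*u)$ by \eqref{LP}.
\end{proof}

\section{Global H\"older estimates for general systems}\label{sec4}

Let $\mathcal C$ be the set of functions $\chi$ such that $|\chi(y)|\le(1+|y|)^{-n-2m-1}$ and $\hat\chi$ is supported in the closed unit ball. Every such $\chi$ equals $\vartheta*\chi$ for one fixed Schwartz function $\vartheta$. Hence $D^\be\chi\in C\cdot\mathcal C$ for $|\be|\le2m$.

Given $0<\eps\le1/4$, we call
\[
\psi(y)=\eps^n\chi(\eps y)\me^{\mi\xi\cdot y},\qquad\chi\in\mathcal C,\quad1/2\le|\xi|\le2,
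\]
a \emph{packet} with frequency $\xi$. Packets have the following properties.
\begin{enumerate}
\item We have $\|\psi\|_{L^1}\le C$, the support of $\hat\psi$ lies in $\{\eta:1/4\le|\eta|\le4\}$, and Lemma~\ref{comm} applies with $K'=\eps^{-2m-1}$.
\item For $|\be|\le2m$, the function $D^\be\psi-(\mi\xi)^\be\psi$ is a linear combination of packets, and the absolute values of the coefficients sum to at most $C\eps$. This is Leibniz's rule.
\item The function $\vf$ is a finite linear combination of packets. To see this, decompose $\hat\vf$ by a smooth partition of unity subordinate to balls of radius $\eps$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{schauder}]
Put $\cD=\|f\|_{\X_1}+\|g\|_{\X_2}$. For $j\ge1$ let $S_j$ be the supremum of $\|\psi_j*u(x)\|_{\infty,I}$ over all packets $\psi$, points $x$ and $j$-intervals $I$. It is finite by \eqref{low}.

Fix $x$ and a packet $\psi$ with frequency $\xi$. The process $X=\psi_j*u(x)$ solves the equation of Lemma~\ref{sde} at frequency $2^j\xi$, with
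\[
F=\psi_j*f(x)+\psi_j*(L-L^x)u\,(x)+\sum_{|\be|=2m}2^{2mj}A_\be(x)\big(D^\be\psi-(\mi\xi)^\be\psi\big)_j*u(x).
\]
The term $G$ is obtained by replacing $f,L,A_\be,2m$ with $g,\Lambda,B_\be,m$. By property (1), $\psi_j*f$ and $\psi_j*g$ involve only the blocks $\vf_k$ with $|k-j|\le3$. Thus Lemma~\ref{comm} and property (2) give, for every $j$-interval $I$,
\[
\|F\|_{1,I}+\|G\|_{2,I}\le C_\eps2^{-j(2m+\al)}(\cD+U^-)+C\eps S_j,
\]
where the last constant $C$ is independent of $\eps$. Apply \eqref{stable}, take the supremum over $x$ and $\psi$, and fix $\eps$ so small that the last term is absorbed. By property (3),
\begin{equation}\label{high}
U_j\le C2^{j(2m+\al)}S_j\le C(\cD+U^-),\qquad j\ge1 .
\end{equation}

It remains to control the low frequencies. Let $W(t)=\sup_x\|u(x)\|_{\infty,[0,t]}$. For every $J$ we have $U_0\le CW(T)$ and $U^-\le2^{-J\al/2}U+C_JW(T)$. Taking $J$ large in \eqref{high}, we obtain $U\le C(\cD+W(T))$. No constant depends on $T$, so the norm $U(t)$ of the restriction of $u$ to $[0,t]$ satisfies
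\[
U(t)\le C(\cD+W(t)).
\]
For $\delta\le1$, the equation together with \eqref{BDG}, \eqref{low} and \eqref{Lu} now yields
\[
W(t+\delta)\le W(t)+C\cD+C\sqrt\delta\,\big(\cD+W(t+\delta)\big).
\]
For a fixed small $\delta$ this gives $W(t+\delta)\le2W(t)+C\cD$. Since $W(0)=0$, we conclude that $W(T)\le C\me^{CT}\cD$, and the same bound follows for $U$.
\end{proof}

\section{The parabolic condition}\label{sec5}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(ii)$\Rightarrow$(i)} and \textup{(iii)$\Rightarrow$(i)}]
In either case the closed graph theorem shows that the solution operator is bounded. By \eqref{embed},
\begin{equation}\label{weak}
\tn{u}_{2m+\al}\le C\big(\tn{f}_\al+\tn{g}_{m+\al}+\|g\|_{\X_2}\big).
\end{equation}

Fix $x_0$ and $\xi$ with $r=|\xi|\ge2$, and put $\rho=r^{2m}$. Let $Z$ solve \eqref{model} at $(x_0,\xi)$ on $[s,T]$, with $Z_s\in L^\ga$. For $\kappa\in(0,1]$ to be chosen, set
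\[
\phi(t)=\big(\me^{\kappa\rho(t-s)}-1\big)_+,\qquad S=\sup_{s\le t\le T}\me^{\kappa\rho(t-s)}\|Z_t\|_\ga<\infty .
\]
The constants below are independent of $x_0,\xi,s,Z$ and $\kappa$.

Take $\chi\in C_0^\infty(\{|x|<1\})$ with $\chi(0)=1$, and let $\Psi(x)=\chi(r^{1/2}(x-x_0))\me^{\mi\xi\cdot x}$. The field $u=\phi\Psi Z$, extended by zero to $t<s$, belongs to the solution classes in (ii) and (iii). It solves \eqref{sys} with
\[
f=\phi'\Psi Z+\phi\,E_1Z,\qquad g=\phi\,E_2Z,
\]
where $E_1=A(x_0,t,\xi)\Psi-L\Psi$ and $E_2=B(x_0,t,\xi)\Psi-\Lambda\Psi$ are matrix-valued. On the support of $\Psi$ the coefficients $A_\be$ and $B_\be$ oscillate by $O(r^{-\al/2})$ and $O(r^{-1/2})$ respectively. A derivative falling on the cutoff costs $r^{1/2}$ instead of $r$. Hence
\[
|E_1|_\al+|E_2|_{m+\al}\le Cr^{2m+\al/2},\qquad|E_2|_0\le Cr^{m-1/2},
\]
and
\[
\tn{f}_\al+\tn{g}_{m+\al}\le C(\kappa+r^{-\al/2})\,r^{2m+\al}S .
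\]

By \eqref{crude}, $\|\phi Z\|_{\infty,J}\le CS$ when $|J|\le1/\rho$. So \eqref{split} gives, on $j$-intervals,
\[
\|\phi Z\|_{2,I}\le C2^{-mj}(1+r^m2^{-mj})S .
\]
Bound $|\vf_j*E_2|$ by $C2^{-j(m+\al)}|E_2|_{m+\al}$ if $2^j\ge r$, and by $C|E_2|_0$ otherwise. This shows that $\|g\|_{\X_2}\le Cr^{2m+\al/2}S$.

Finally, comparing $D^{2m}\Psi$ at $x_0$ and at $x_0+\pi\xi/r^2$, we see that $|\Psi|_{2m+\al}\ge r^{2m+\al}/C$ for large $r$. Thus \eqref{weak} implies
\[
\sup\nolimits_t\phi(t)\|Z_t\|_\ga\le C_1(\kappa+r^{-\al/2})S .
\]
Choose $\kappa$ and $r_0$ so that the right-hand side is at most $S/4$ for $r\ge r_0$. Where $\phi\ge1$ we have $\me^{\kappa\rho(t-s)}\le2\phi$. Where $\phi<1$ we have $\rho(t-s)\le1/\kappa$, and \eqref{crude} applies. Hence $S\le\max\{S/2,\,C_\kappa\|Z_s\|_\ga\}$, which is \Pg{} for $|\xi|\ge r_0$. For $|\xi|\le r_0$ the condition follows from \eqref{crude} after enlarging $M$, because $T<\infty$.
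\end{proof}

\subsection{The pointwise form}

\begin{proof}[Proof of Theorem~\ref{lyap}]
Assume (b). By compactness and homogeneity, the function $V$ attached to $\xi$ satisfies $\cL_{\mathsf c,\xi'}V\le-\ga\kappa V$ for some $\kappa>0$, all $\mathsf c\in\cK$ and all $\xi'$ near $\xi$. Finitely many such neighbourhoods cover the unit sphere, and $\cL_{\mathsf c,r\xi'}=r^{2m}\cL_{\mathsf c,\xi'}$. A solution of \eqref{model} that starts away from zero never vanishes. It\^o's formula therefore shows that $\me^{\ga\kappa r^{2m}t}V(Z_t)$ is a nonnegative local supermartingale at frequency $r\xi'$. This gives \Pg, and hence (a).

Assume (a), and fix a unit vector $\xi$. A \emph{control} is a $\cK$-valued predictable functional of the Wiener paths on $[0,\infty)$. A control and a point $z\in\C^N$ determine a solution $Z$ of \eqref{model} with $Z_0=z$.

We claim that for some $l$ we have $\|Z_l\|_\ga\le|z|/2$ for all controls and all $z$. Otherwise, for each integer $l\ge1$ there are a control and a unit vector for which $\|Z_l\|_\ga>1/2$. Choose disjoint intervals $(s_l,s_l+lr_l^{-2m}]\subset[0,T]$. On the $l$-th interval, run the $l$-th control at speed $r_l^{2m}$, driven by the Wiener processes $r_l^m(w_{s_l+r_l^{-2m}t}-w_{s_l})$. Elsewhere use a fixed element of $\cK$. This defines a system with coefficients independent of $x$. Condition \Pg{} at frequency $r_l\xi$ gives $1/2<M\me^{-\kappa l}$ for all $l$, a contradiction.

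Now admit also the controls $S_t\mathsf c_tS_t^{-1}$, where $\mathsf c$ is a control, $S$ is a predictable matrix functional, and $|S_t-I_N|\le\eps\le1/2$. Apply \eqref{crude} to the difference of the solutions for $S\mathsf cS^{-1}$ and for $\mathsf c$. If $\eps$ is small, it follows that $\|Z_l\|_\ga\le3|z|/4$ in this larger class. Conditioning at multiples of $l$, we find that $\|Z_t\|_\ga$ decays exponentially, uniformly in the class. Hence
\[
V_0(z)=\sup\,\E\int_0^\infty|Z_t|^\ga\vd t,
\]
with the supremum over the larger class, is finite. Moreover $V_0^{1/\ga}$ is a norm, being a supremum of norms. These norms are equi-Lipschitz, so finitely many controls attain the supremum for all $z$ up to an arbitrarily small multiple of $|z|^\ga$.

Let $Z$ be the solution for a constant $\mathsf c\in\cK$, and let $S$ be a constant matrix with $|S-I_N|\le\eps$. Then $SZ$ is the solution for $S\mathsf cS^{-1}$. Use this control up to time $h$, and then the best of the finitely many controls for the point $SZ_h$. Letting the error tend to zero, we get
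\begin{equation}\label{dpp}
V_0(Sz)\ge2^{-\ga}\,\E\int_0^h|Z_t|^\ga\vd t+\E V_0(SZ_h).
\end{equation}

Put $V(z)=\int V_0(Sz)\eta(S)\vd S$, where $\eta$ is a smooth probability density on matrices supported in $\{|S-I_N|<\eps\}$. Then $V^{1/\ga}$ is a norm. A change of variables shows that $V(Rz)$ is a smooth function of the invertible matrix $R$. Since $R\mapsto Rz$ is a submersion for $z\ne0$, the function $V$ is smooth off the origin. Integrate \eqref{dpp} against $\eta$, apply It\^o's formula, divide by $h$ and let $h\to0$. The result is $\cL_{\mathsf c,\xi}V(z)\le-2^{-\ga}|z|^\ga$.
\end{proof}

\subsection{Comparison with earlier conditions}\label{compare}
For equation \eqref{scalar},
\[
|Z_t|=|Z_s|\exp\Big(-\frac12\int_s^t\xi^*(2a-\si\si^*)(x,\tau)\,\xi\vd\tau\Big).
\]
So \eqref{parab} implies \Pg{} for all $\ga$. Conversely, take $Z_s=1$ in \Pg{} and let $|\xi|\to\infty$. Lebesgue's differentiation theorem then gives $2a-\si\si^*\ge2\kappa I_n$ for each $x$ and a.e.\ $(t,\omega)$.

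For a general system, the choice $V=|z|^\ga$ shows that \Pg{} holds whenever
\begin{equation}\label{eucl}
2\re\langle Az,z\rangle+\sum_k|B^kz|^2+(\ga-2)\sum_k\big(\re\langle B^kz,z\rangle\big)^2\le-\lambda\quad\text{for }|z|=|\xi|=1 .
\end{equation}
The condition of \cite{WD} implies \eqref{eucl}, since for a real scalar equation $B^k$ is imaginary when $m$ is odd and real when $m$ is even. So does the condition of \cite{DLZ}. There $B^k=\mi\si^k(\xi)$, and $\re\langle\mi\si^kz,z\rangle$ is unchanged when a real symmetric matrix is subtracted from $\si^k$.

\begin{example}\label{nil}
Let $n=2$, $N=3$, $\mu\in\R$, and consider
\[
\md u=\Delta u\vd t+\mu(J_1D_1u+J_2D_2u)\vd w_t,\qquad
J=\xi_1J_1+\xi_2J_2=\begin{pmatrix}0&\xi_1&0\\\xi_2&0&\xi_1\\0&-\xi_2&0\end{pmatrix}.
\]
Here
\[
Z_t=\me^{-|\xi|^2(t-s)}\exp\big(\mi\mu J(w_t-w_s)+\tfrac12\mu^2J^2(t-s)\big)Z_s .
\]
Since $J^3=0$, the second exponential is a polynomial, and \Pg{} holds for all $\mu$ and $\ga$. The condition of \cite{DLZ}, even for $\ga=2$, requires $\mu^2|J_i|^2<2$ for $i=1,2$ in the operator norm. But $J_1J_2=\operatorname{diag}(1,-1,0)$, so $|J_1||J_2|\ge1$ in every basis. Thus that condition fails in every basis when $\mu^2\ge2$.
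\end{example}

\section{Sharp estimates for second-order equations}\label{sec6}

In this section all fields are real, and (H) and \eqref{parab} hold. Unless stated otherwise, $C$ depends only on $n,\lambda,K$ and $\al$. We fix $\theta\in[0,1/2]$ with $|\si|_{1+\al,\theta},|\nu|_{1+\al,\theta}\le K$, and write $\tn{\cdot}_{1+\al,\theta}$ for the $L^\ga$-valued version of this norm.

\begin{lemma}\label{dyadic}
Let $\ga\ge2$ and $\mu\ge0$. Suppose that $u\in C^2_x(L^\ga)$ satisfies \eqref{scalar} with $c-\mu$ in place of $c$. Put
\[
F_j=2^{-j\al}\big(\tn{f}_\al+\tn{u}_2\big),\qquad G_j=2^{-j}\varpi_{-\theta}(2^{-j})\big(\tn{g}_{1+\al,\theta}+\tn{u}_{1+\al,\theta}\big).
\]
Then for all $j\ge0$ and all $(x,t)$,
\begin{equation}\label{dy}
\|\vf_j*u(x,t)\|_\ga\le C\Big(\frac{F_j}{4^j+\mu}+\frac{\sqrt\ga\,G_j}{\sqrt{4^j+\mu}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $j\ge1$, and let $\psi$ be a fixed Schwartz function with $\hat\psi=0$ near the origin. Then $v=\psi_j*u$ satisfies
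\begin{equation}\label{veq}
\begin{gathered}
\md v=(a^{il}D_{il}v-\mu v+F)\vd t+(\si^{ik}D_iv+G^k)\vd w^k_t,\\
\|F(x,t)\|_\ga\le CF_j,\qquad\|G(x,t)\|_\ga\le CG_j .
\end{gathered}
\end{equation}
The bound on $F$ is obtained as in Lemma~\ref{comm}. For $G$, note that each of the functions $g(y)$, $(\nu u)(y)$ and $(\si(y)-\si(x))Du(y)$ differs from an affine function of $y$ by at most
\[
C|y-x|\,\varpi_{-\theta}(|y-x|)\big(\tn{g}_{1+\al,\theta}+\tn{u}_{1+\al,\theta}\big)
\]
in $L^\ga$. For $v=\vf_0*u$, \eqref{veq} holds trivially with $j=0$.

We shall derive the inequality
\begin{equation}\label{ode}
(y^\ga)'\le\ga\big[-C^{-1}(4^j+\mu)y^\ga+CF_jy^{\ga-1}+C\ga G_j^2y^{\ga-2}\big],\qquad y(0)=0,
\end{equation}
for a function $y(t)$ that dominates $\|\vf_j*u(x_0,t)\|_\ga$ up to a constant, where $x_0$ is arbitrary. The bracket is negative when $y$ exceeds the right-hand side of \eqref{dy}, so this will prove the lemma.

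For $j$ below any fixed $j_0$, take $v=\vf_j*u(x_0)$ and $y=\|v\|_\ga$. We may write $\md v=(-(4^j+\mu)v+F)\vd t+G^k\vd w^k_t$, with new $F$ and $G$ that obey the bounds in \eqref{veq}. It\^o's formula for $|v|^\ga$ then gives \eqref{ode}.

Now let $j\ge j_0$, where $j_0$ will be chosen below. For $0<\eps\le1$, let $\varrho$ be the probability density proportional to $(1+\eps^24^j|x-x_0|^2)^{-(n+1)/2}$, and put
\[
\|h\|_*=\Big(\E\int|h|^\ga\varrho\vd x\Big)^{1/\ga}.
\]
Since $\varrho(x+z)\le C(1+2^j|z|)^{n+1}\varrho(x)$, convolution with $\vartheta_j$ is bounded in this norm for every Schwartz function $\vartheta$, uniformly in $j,\eps$ and $\ga$. We apply \eqref{veq} to the $\R^{1+n}$-valued field
\[
v=(v_0,v_1),\qquad v_0=\vf_j*u,\qquad v_1=\delta\,2^j\nabla\Delta^{-1}v_0,
\]
and set $y=\|v\|_*$. Fix $\delta=\delta(n)>0$ so small that $\|v_1\|_*\le y/2$. We have $\operatorname{div}v_1=\delta2^jv_0$, so $n|Dv|^2\ge\delta^24^j(|v|^2-|v_1|^2)$. H\"older's inequality now gives the Bernstein-type bound
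\begin{equation}\label{bern}
\E\int|v|^{\ga-2}|Dv|^2\varrho\vd x\ge\frac{3\delta^2}{4n}\,4^jy^\ga .
\end{equation}

Let $\tilde a$ be a mollification of $a$ in $x$ at scale $2^{-j}$. Then $|\tilde a-a|\le C2^{-j\al}$, so we may replace $a$ by $\tilde a$ in \eqref{veq} without changing the bound on $F$. For large $j_0$ and small $\eta>0$ we have $2\tilde a-(1+\eta)\si\si^*\ge\lambda I_n/2$.

The Hessian of $\Gamma(v)=|v|^\ga$ lies between $\ga|v|^{\ga-2}$ and $\ga^2|v|^{\ga-2}$ times the identity. Also
\[
\Gamma'(v)[D_{il}v]=D_{il}|v|^\ga-\Gamma''(v)[D_iv,D_lv].
\]
By It\^o's formula and Young's inequality, the drift of $|v|^\ga$ is therefore at most
\[
\tilde a^{il}D_{il}|v|^\ga-\frac{\lambda\ga}4|v|^{\ga-2}|Dv|^2-\mu\ga|v|^\ga+\ga|v|^{\ga-1}|F|+C\ga^2|v|^{\ga-2}|G|^2 .
\]
The stochastic integral is a martingale by \eqref{BDG}. Take expectations, integrate against $\varrho$, and integrate the first term by parts twice. Since
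\[
|D_{il}(\tilde a^{il}\varrho)|\le C(\eps+2^{-j\al})4^j\varrho,
\]
that term is absorbed by \eqref{bern} once $\eps$ is small and $j_0$ is large. This proves \eqref{ode}.

Finally, $v_0=\vartheta_j*v_0$ for a fixed Schwartz function $\vartheta$, and $|\vartheta_j(x_0-x)|\le C\varrho(x)$. Hence $\|v_0(x_0,t)\|_\ga\le Cy(t)$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{growth}]
Apply Lemma~\ref{dyadic} with $\theta=0$ to $\bar u=\me^{-\mu t}u$. Multiply \eqref{dy} by $2^{j(1+\al)}\sqrt{4^j+\mu}$ and use \eqref{LP}. This gives
\[
\tn{\bar u}_{2+\al}+\sqrt\mu\,\tn{\bar u}_{1+\al}\le C\big(\tn{f}_\al+\sqrt\ga\,\tn{g}_{1+\al}+\tn{\bar u}_2+\sqrt\ga\,\tn{\bar u}_{1+\al}\big).
\]
By interpolation, $\tn{\bar u}_2\le\eps\tn{\bar u}_{2+\al}+C_\eps\tn{\bar u}_{1+\al}$. The last two terms are therefore absorbed when $\mu$ is a large multiple of $\ga$.
\end{proof}

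\begin{proof}[Proof of the existence and the estimate in Theorem~\ref{path}]
Fix $p>\max\{\ga,(n+2)/\al\}$. Constants may now depend on $p$, $\ga$ and $T$. We use the identity
\begin{equation}\label{leng}
\int_0^\infty\ga R^{\ga-1-p}\,\E(H\wedge R)^p\vd R=\frac p{p-\ga}\,\E H^\ga,\qquad H\ge0 .
\end{equation}

\emph{Step 1: existence and a first bound.}
The process $n_t=|f(\cdot,t)|_\al+|g(\cdot,t)|_{1+\al,\theta}$ is predictable. Let $u^R$ be the solution whose data are $f$ and $g$ multiplied by $\mathbf 1_{\{n_t\le R\}}$. By Corollary~\ref{cor} and \eqref{time}, the fields $u^R,Du^R,D^2u^R$ are $\al$-H\"older continuous in $L^p$ for the parabolic distance, with norms at most $C\|\cN\wedge R\|_p$. By the anisotropic Kolmogorov theorem \cite{DKN}, they have continuous versions whose suprema over $2\Dom\times[0,T]$ obey the same bound in $L^p$. Here $2\Dom$ is the concentric ball of radius two.

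By Remark~\ref{local}, the $u^{R'}$ with $R'\ge R$ agree up to the time $\inf\{t:n_t>R\}\wedge T$. They therefore define a classical solution $u$, with $u=u^R$ on $\{\cN\le R\}$. By the same remark, $u$ is the solution of Theorem~\ref{main} when $\E\cN<\infty$. Put
\[
Y_t=\sup_{2\Dom\times[0,t]}\big(|u|+|Du|+|D^2u|\big).
\]
Then $\Prob(Y_T>R)\le\Prob(\cN>R)+CR^{-p}\,\E(\cN\wedge R)^p$. By \eqref{leng}, $H:=\cN+Y_T$ satisfies
\begin{equation}\label{H}
\E H^\ga\le C\,\E\cN^\ga .
\end{equation}

\emph{Step 2: localisation.}
Fix $R>0$, and let $\tau=\inf\{t:n_t>R\text{ or }Y_t>R\}\wedge T$. Take $\zeta\in C_0^\infty(2\Dom)$ with $\zeta=1$ on $\Dom$, and define
\[
v(t)=\zeta u(t)\quad(t\le\tau),\qquad v(t)=\me^{(t-\tau)\Delta}\big(\zeta u(\tau)\big)\quad(t>\tau).
\]
Then $v$ solves an equation of the form \eqref{scalar}, with operators $(L,\Lambda)$ up to time $\tau$ and $(\Delta,0)$ afterwards. Its data are
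\[
\tilde f=\zeta f+\zeta Lu-L(\zeta u),\qquad\tilde g=\zeta g+\zeta\Lambda u-\Lambda(\zeta u)
\]
on $\{t\le\tau,\ n_t\le R\}$, and zero elsewhere. Pathwise, for all $t$,
\[
|\tilde f|_\al+|\tilde g|_{1+\al,\theta}+|v|_2\le C(H\wedge R).
\]
On $\{H\le R\}$ we have $v=u$ in $\Dom\times[0,T]$.

\emph{Step 3: moments of increments.}
For $q\ge2$ put
\[
e_k=2^{-k\al}\big(1+\sqrt q\,(1+k)^{-\theta}\big)\|H\wedge R\|_q .
\]
The constants in this step are independent of $q$ and $R$. Lemma~\ref{dyadic}, with $\mu=0$ and exponent $q$, gives $\|\vf_k*v\|_q\le C4^{-k}e_k$. By \eqref{veq}, the drift and diffusion of $\vf_k*v$ are bounded in $L^q$ by $Ce_k$ and $C2^{-k}e_k$. Hence, by \eqref{LP} and \eqref{BDG},
\[
\|D^2v(X)-D^2v(Y)\|_q\le C\sum_{k\ge0}\min\big\{1,\,2^k\big(|x-y|+\sqrt{q|t-s|}\big)\big\}\,e_k .
\]
Now let $j\ge0$, $q=p+j$ and $d(X,Y)\le4\cdot2^{-j}$. Then $|x-y|+\sqrt{q|t-s|}\le C2^{-j}$. With $\epsilon_j=2^{-j\al}(1+j)^{1/2-\theta}$, we obtain
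\begin{equation}\label{incr}
\|D^2v(X)-D^2v(Y)\|_{p+j}\le C\epsilon_j\|H\wedge R\|_{p+j}.
\end{equation}

\emph{Step 4: chaining.}
The function $d$ is a metric, and $\Dom\times[0,T]$ has a $2^{-j}$-net $\mathcal G_j$ with at most $C^{1+j}$ points. Let $\Xi_j$ be the maximum of $|D^2v(X)-D^2v(Y)|$ over $X,Y\in\mathcal G_j\cup\mathcal G_{j+1}$ with $d(X,Y)\le4\cdot2^{-j}$. By \eqref{incr} and Chebyshev's inequality, for a large constant $C_2$,
\[
\Prob(\Xi_j>C_2\epsilon_jR)\le C^{1+j}\Big(\frac C{C_2}\Big)^{p+j}\,\E\Big(\frac{H\wedge R}R\Big)^{p+j}\le2^{-j}R^{-p}\,\E(H\wedge R)^p .
\]
Suppose that none of these events occurs and that $H\le R$. If $2^{-j-1}<d(X,Y)\le2^{-j}$, approximate $X$ and $Y$ by their nearest points in the successive nets. This gives
\[
|D^2u(X)-D^2u(Y)|\le CR\sum_{k\ge j}\epsilon_k\le CR\,\varpi_{1/2-\theta}(d(X,Y)).
\]
Pairs with $d(X,Y)>1$ are controlled by $Y_T\le R$. Thus
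\[
\Prob(\Theta>CR)\le\Prob(H>R)+2R^{-p}\,\E(H\wedge R)^p .
\]
Letting $R\to\infty$ shows that $\Theta<\infty$ a.s. The moment bound follows from \eqref{leng} and \eqref{H}.
\end{proof}

\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\section*{Appendix}

The following examples, all with $n=1$, prove the optimality assertions.

\begin{example}[Corollary~\ref{cor}]
Consider $\md u=(u_{xx}+f)\vd t+g\vd w_t$. Divide $(T/2,T]$ into equal intervals $I_1,\dots,I_l$, and let $\iota$ be a function of $w_{T/2}$ that is uniformly distributed on $\{1,\dots,l\}$.

If $f=0$ and $g=\sqrt l\,\mathbf 1_{I_\iota}(t)$, then $u(T)$ is Gaussian with variance $T/2$, while $\sup_t\|g(t)\|_p=l^{1/2-1/p}\to0$ for $p<2$. If $g=0$ and $f=l\,\mathbf 1_{I_\iota}(t)$, then $u(T)=T/2$, while $\sup_t\|f(t)\|_p=l^{1-1/p}\to0$ for $p<1$.
\end{example}

\begin{example}[Theorem~\ref{growth}]
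The equation $\md u=u_{xx}\vd t+k^{-1-\al}\cos kx\vd w_t$ has the solution
\[
u=k^{-1-\al}\cos kx\int_0^t\me^{-k^2(t-s)}\vd w_s .
\]
For $T=1/\ga$ and $k^2\ge\ga$ we have $\tn{u}_{2+\al}\ge\sqrt\ga/C$, whereas $|g|_{1+\al}\le C$.

The equation $\md u=(u_{xx}+1)\vd t+u\vd w_t$ has the solution $u(T)=\int_0^T\me^{w_T-w_s-(T-s)/2}\vd s$. By Jensen's inequality $u(T)\ge T\me^{\zeta-T/4}$, where $\zeta=T^{-1}\int_0^T(w_T-w_s)\vd s$ is centred Gaussian with variance $T/3$. Hence $\|u(T)\|_\ga\ge T\me^{\ga T/6-T/4}$.
\end{example}

\begin{example}[Theorem~\ref{path}]
Let $c_k=k^{-3/2-\al}\log^{-\theta}(\me+k)$, and consider
\[
\md u=u_{xx}\vd t+u_x\vd w^0_t+\sum_{k\ge1}c_k\big(\cos kx\vd w^k_t+\sin kx\vd\tilde w^k_t\big),
\]
where all the Wiener processes are independent. The free term is deterministic. It satisfies $|g|_{1+\al,\theta}<\infty$, because $\sum_kk^2c_k^2\min\{1,k^2h^2\}\le C\varpi_{-\theta}(h)^2$. By It\^o's formula,
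\begin{gather*}
u=\re\sum_kc_k\me^{\mi k(x+w^0_t)}\eta_k(t),\\
\eta_k(t)=\int_0^t\me^{-k^2(t-s)/2-\mi kw^0_s}\vd(w^k_s-\mi\tilde w^k_s).
\end{gather*}

Condition on $w^0$. The $\eta_k$ are then independent, circularly symmetric complex Gaussian processes, with $\E\eta_k(t)\bar\eta_k(s)\ge0$ and $\E|\eta_k(s)|^2\ge k^{-2}/C$ for $s\ge T/2$. Let $T/2\le s\le t\le T$, $h\ge0$ and $z=h+w^0_t-w^0_s$. Then
\[
\Upsilon(x):=u_{xx}(x+h,t)-u_{xx}(x,s)=\re\sum_k\zeta_k\me^{\mi kx},
\]
where the $\zeta_k$ are independent circular Gaussians with
\[
\E|\zeta_k|^2=k^4c_k^2\,\E|\me^{\mi kz}\eta_k(t)-\eta_k(s)|^2 .
\]

Let $z\ne0$ be small and put $l=\lceil\pi/(2|z|)\rceil$. For $l\le k<2l$ we have $\cos kz\le0$, so
\[
\E|\zeta_k|^2\ge\mathsf v:=\varpi_{-\theta}(|z|)^2/(Cl).
\]
Thus $\Upsilon$ has the law of $\re\sum_{l\le k<2l}\zeta_k'\me^{\mi kx}$ plus an independent field, where the $\zeta'_k$ are independent circular Gaussians of variance $\mathsf v$. At the points $x\in(2\pi/l)\mathbf Z\cap[0,1/2]$, the values of this finite sum are independent Gaussians of variance $l\mathsf v/2$. There are at least $l/13$ such points.

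By Anderson's inequality \cite{And}, adding an independent vector to a centred Gaussian vector cannot increase the probability of a symmetric convex set. Hence, with conditional probability tending to one as $z\to0$,
\[
\max_{0\le x\le1/2}|\Upsilon(x)|\ge\sqrt{(l\mathsf v/2)\log l}\ge\varpi_{1/2-\theta}(|z|)/C .
\]

First take $s=t=T$ and $h\to0$. Next take $h=0$ and rational $s<t$ with $t-s\to0$, chosen from the path $w^0$ so that $|z|^2\ge(t-s)\log(\me+1/(t-s))$. Such times exist by L\'evy's modulus of continuity \cite{RY}. In both cases we conclude that, almost surely,
\[
\limsup_{d(X,Y)\to0}\frac{|u_{xx}(X)-u_{xx}(Y)|}{\varpi_{1/2-\theta}(d(X,Y))}>0
\]
in $(-1,1)\times[0,T]$. The limit is taken along pairs with $t=s$ in the first case, and along pairs with $x=y$ in the second.
\end{example}

\begin{thebibliography}{DKN07}
\small
\bibitem[And55]{And} T.~W. Anderson, \emph{The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities}, Proc. Amer. Math. Soc. \textbf{6} (1955), 170--176.

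\bibitem[BCD11]{BCD} H.~Bahouri, J.-Y. Chemin, and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem[BV12]{BV} Z.~Brze\'zniak and M.~Veraar, \emph{Is the stochastic parabolicity condition dependent on $p$ and $q$?}, Electron. J. Probab. \textbf{17} (2012), no.~56.

\bibitem[CW24]{CW} S.~Cox and J.~van Winden, \emph{Sharp supremum and H\"older bounds for stochastic integrals indexed by a parameter}, arXiv:2409.13615.

\bibitem[DKN07]{DKN} R.~C. Dalang, D.~Khoshnevisan, and E.~Nualart, \emph{Hitting probabilities for systems of non-linear stochastic heat equations with additive noise}, ALEA \textbf{3} (2007), 231--271.

\bibitem[Dan01]{Dan} R.~Danchin, \emph{Local theory in critical spaces for compressible viscous and heat-conductive gases}, Comm. Partial Differential Equations \textbf{26} (2001), 1183--1233.

\bibitem[Dav76]{Dav} B.~Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. \textbf{43} (1976), 697--704.

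\bibitem[Du26]{Du} K.~Du, \emph{Schauder estimates and classical solutions of the Dirichlet problem for stochastic parabolic equations}, arXiv:2604.17973.

\bibitem[DL19]{DL} K.~Du and J.~Liu, \emph{On the Cauchy problem for stochastic parabolic equations in H\"older spaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2643--2664; arXiv:1511.02573.

\bibitem[DLZ20]{DLZ} K.~Du, J.~Liu, and F.~Zhang, \emph{Stochastic H\"older continuity of random fields governed by a system of stochastic PDEs}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 1230--1250.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[Kha12]{Kha} R.~Khasminskii, \emph{Stochastic stability of differential equations}, 2nd ed., Springer, 2012.

\bibitem[KL13]{KL} K.-H. Kim and K.~Lee, \emph{A note on $W^\gamma_p$-theory of linear stochastic parabolic partial differential systems}, Stochastic Process. Appl. \textbf{123} (2013), 76--90.

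\bibitem[Kry99]{Kry} N.~V. Krylov, \emph{An analytic approach to SPDEs}, Stochastic partial differential equations: six perspectives, Amer. Math. Soc., 1999, pp.~185--242.

\bibitem[LZ13]{LZ} S.~V. Lototsky and J.~Zhong, \emph{Stochastic evolution systems with constant coefficients}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{1} (2013), 687--711.

\bibitem[Mik00]{Mik} R.~Mikulevicius, \emph{On the Cauchy problem for parabolic SPDEs in H\"older classes}, Ann. Probab. \textbf{28} (2000), 74--103.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.

\bibitem[Roz75]{Roz} B.~L. Rozovskii, \emph{On stochastic partial differential equations}, Math. USSR-Sb. \textbf{25} (1975), 295--322.

\bibitem[WD20]{WD} Y.~Wang and K.~Du, \emph{Schauder-type estimates for higher-order parabolic SPDEs}, J. Evol. Equ. \textbf{20} (2020); arXiv:1905.08995.
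\end{thebibliography}

\end{document}
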